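# One ADMM Iteration per Sample Suffices for Decentralized Real-Time NMPC

Claude

*Autonomous unpublished manuscript*

**Abstract.** Decentralized Real-Time Iterations (RTI) for Nonlinear Model Predictive Control (NMPC) take a few steps of Sequential Quadratic Programming (SQP) per sample and solve each subproblem inexactly by the Alternating Direction Method of Multipliers (ADMM). The available stability theorem needs many ADMM iterations, exact Hessians, and strict complementarity. We prove exponential stability under fast sampling for every number of iterations, including a single one. Active-set changes and Gauss–Newton Hessians are allowed. The admissible sampling interval depends on regularity constants, but not on the number of subsystems or on the discretization of the horizon. For a fixed optimal control problem we also remove the linear independence constraint qualification away from the setpoint, so that multipliers may be nonunique and may jump.

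## I. Introduction

In cooperative distributed NMPC, coupled subsystems solve a common Optimal Control Problem (OCP) by exchanging messages with their neighbors. Every exchange takes time. The number of exchanges per sample that stability requires is therefore a basic design quantity.

Centralized RTI schemes take one optimizer step per sample [2]. If the optimizer contracts and the OCP solution is Lipschitz in the state, stability follows from fast sampling [3], [4] or from sufficiently many iterations [5]. Distributed guarantees typically require sufficiently many iterations. This applies to the tracking bounds in [6], to the linear scheme in [7], and to the recent asynchronous scheme in [8], which also needs a short horizon.

The closest result is due to Stomberg, Engelmann, Diehl, and Faulwasser [1, Thm. 2]. Their decentralized SQP (dSQP) method takes $k_{\max}$ SQP steps per sample, each with $l_{\max}$ ADMM iterations. They prove exponential stability if the sampling interval $\delta$ is below a threshold, subject to four restrictions.

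1. Unless the OCP is a convex Quadratic Program (QP), $l_{\max}$ must exceed a bound. For their example they estimate it at 24007, while their simulations use $l_{\max}\le6$.
2. The Hessian must be exact. The Gauss–Newton case is left open.
3. The OCP is discretized with step $\delta$. The threshold thus depends on $\delta$ itself, and also on the network size.
4. Strict complementarity and the Linear Independence Constraint Qualification (LICQ) must hold on an entire level set.

This article makes two contributions. Theorem 2 allows all $k_{\max},l_{\max}\ge1$ and inexact Hessians, drops strict complementarity, and gives a threshold that is uniform in the mesh and the network size. Corollary 1 verifies its hypotheses for a standard OCP design. Theorem 3 treats a fixed OCP and replaces LICQ by the Mangasarian–Fromovitz Constraint Qualification (MFCQ).

Several tools are borrowed. The energy argument for ADMM is classical [9], and a local analysis of nonconvex ADMM with exact subproblems appears in [10]. Mesh independence of Newton's method is studied in [11]. Exponential weights go back to [12], and related decay estimates on graphs are in [13]. The step from contraction to stability follows [3], and the robustness argument behind Theorem 3 is in the spirit of [14].

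Sections II and III state the OCP and the assumptions on the ideal controller. Section IV analyzes dSQP, and Section V proves closed-loop stability. The Appendix verifies the assumptions.

*Notation:* The Euclidean norm is $|\cdot|$. For $x=(x_1,\dots,x_S)$ we write $|x|_2=|x|$ and $|x|_\infty=\max_i|x_i|$. An index set used as a subscript selects rows.

## II. Problem Statement

The subsystems $i=1,\dots,S$ are the vertices of a connected graph with distance $\operatorname{dist}$. The sampled plant is $x(t+1)=f^\delta(x(t),u(t))$.

Fix a horizon $N$ and a step $h\in(0,1]$. For $0\le\tau\le N$, the vector $z_i(\tau)$ contains the predicted state $\xi_i(\tau)$, the input if $\tau<N$, and copies of neighboring states. Let $\mathbb E$ be the subspace on which all copies equal their originals. Put $m_{-1}=m_N=1$, and $m_\tau=h$ otherwise. The OCP at the state $x$ is

$$
\min_z\ F(z)\doteq\sum_{i=1}^S\sum_{\tau=0}^N m_\tau\ell_{i\tau}(z_i(\tau))
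\quad\text{subject to}\quad g(z,x)=0,\quad c(z)\le0,\quad z\in\mathbb E. \tag{1}
$$

The blocks of $c$ are $c_{i\tau}(z_i(\tau))$. They may describe input, state, coupled, and terminal constraints. The block of $g$ at stage $-1$ is $\xi_i(0)-x_i$, and its blocks at the stages $0\le\tau<N$ are

$$
\frac{\xi_i(\tau+1)-\xi_i(\tau)}h-\varphi_i(z_i(\tau)).
$$

All functions are $C^3$. No relation between $h$ and $\delta$ is assumed. The OCP of [1] can be written in this form for any $h$.

For vectors with possibly empty blocks $v_i(\tau)$, $-1\le\tau\le N$, define

$$
\langle v,v'\rangle\doteq\sum_\tau m_\tau v(\tau)^\top v'(\tau),\qquad
\|v\|\doteq\langle v,v\rangle^{1/2},\qquad
|v|_q\doteq\max_\tau|v(\tau)|_q .
$$

Gradients, adjoints, and operator norms refer to this inner product. The orthogonal projector $M$ onto $\mathbb E$ averages each state with its copies, stage by stage.

A Karush–Kuhn–Tucker (KKT) point $p=(z,\nu,\mu,\gamma)$ consists of a feasible $z$ and multipliers with $0\le\mu\perp c(z)$, $\gamma\in\mathbb E^\perp$, and

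$$\nabla F(z)+g'(z)^*\nu+c'(z)^*\mu+\gamma=0 .$$

The Hessian $H(p)$ of the Lagrangian is block diagonal, with blocks $\nabla^2(\ell_{i\tau}-\nu_i(\tau)^\top\varphi_i+\mu_i(\tau)^\top c_{i\tau})$. The Strong Second-Order Sufficient Condition (SSOSC) holds at $p$ if $H(p)$ is positive definite on

$$\{d\in\mathbb E:\ g'(z)d=0,\ \ c_j'(z)d=0\text{ whenever }\mu_j>0\}.$$

Throughout, $q\in\{2,\infty\}$, and $L\ge1$ bounds $Nh$ and the vertex degrees. Thus $\|v\|\le\sqrt{L+2}\,|v|_2$. If $q=\infty$, we also assume that graph balls of radius $n$ have at most $(n+1)^L$ vertices, as for chains and grids.

## III. Centralized NMPC

Let $\bar z(x)$, $x\in\mathcal X$, be a continuous branch of stationary points of (1). Global optimality is not required. The ideal feedback $\kappa(x)$ is the input of $\bar z(x)$ at stage $0$.

**Assumption 1 (Ideal closed loop).** We have $0\in\mathcal X$, and there is a function $W:\mathcal X\to[0,\infty)$ with $W(0)=0$ that is $L$-Lipschitz for $|\cdot|_q$. The closed $1/L$-neighborhood of $\Omega\doteq\{x\in\mathcal X:W(x)\le1\}$ in this norm lies in $\mathcal X$. For some $\lambda>0$, all $x\in\Omega$, and all $|u-\kappa(x)|_q\le1/L$,

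$$
\begin{gathered}
|x|_q\le LW(x),\qquad W(f^\delta(x,\kappa(x)))\le(1-\lambda\delta)W(x),\\
|f^\delta(x,u)-x|_q\le\delta L(|x|_q+|u|_q),\\
|f^\delta(x,u)-f^\delta(x,\kappa(x))|_q\le\delta L|u-\kappa(x)|_q .
\end{gathered}\tag{2}
$$

The set $\Omega$ is then compact. For $q=2$, Assumption 1 follows from [1, Ass. 1 and Lem. 7]. There one takes $W=\sqrt{V/\bar V}$ on the level set $\Omega=\{V\le\bar V\}$ of the value function $V$, and one plus the distance to $\Omega$ outside it.

## IV. Decentralized Sequential Quadratic Programming

The iterates lie in $\mathcal P\doteq\{p:z\in\mathbb E,\ \gamma\in\mathbb E^\perp\}$. An *outer iteration* at the state $x$ starts from $\hat p=(\hat z,\hat\nu,\hat\mu,\hat\gamma)$. It chooses a symmetric matrix $B$ with the block structure of $H$ and sets $(z^0,\gamma^0)=(\hat z,\hat\gamma)$. For $l=0,\dots,l_{\max}-1$ it computes the minimizer $y^l$ and multipliers $(\nu^l,\mu^l)$ of

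$$
\begin{aligned}
\min_y\ \ &\langle\nabla F(\hat z)+\gamma^l,y\rangle+\tfrac12\langle y-\hat z,B(y-\hat z)\rangle+\tfrac\rho2\|y-z^l\|^2\\
\text{subject to}\ \ &g(\hat z,x)+g'(\hat z)(y-\hat z)=0,\qquad c(\hat z)+c'(\hat z)(y-\hat z)\le0,
\end{aligned}\tag{3}
$$

and updates

$$z^{l+1}=My^l,\qquad\gamma^{l+1}=\gamma^l+\rho(y^l-z^{l+1}).\tag{4}$$

The output $p^+$ consists of the last values of $z,\nu,\mu,\gamma$. QP (3) splits over the subsystems, and only the averaging in (4) needs communication. For $h=1$ this is exactly the method of [1]. For other $h$ it is that method applied to the scaled variables $\sqrt{m_\tau}\,z(\tau)$.

We encode $(z,\gamma)$ by $s\doteq z+\gamma/\rho$, so that $z=Ms$ and $\gamma=\rho(I-M)s$. Then (4) reads $s^{l+1}=y^l+\gamma^l/\rho$. Expanding squares shows that, for $z\in\mathbb E$, $\gamma\in\mathbb E^\perp$, and any $y$,

$$
\|y+\gamma/\rho\|^2=\|z+\gamma/\rho\|^2-\|y-z\|^2+\tfrac2\rho\langle\gamma+\rho(y-z),y\rangle.\tag{5}
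$$

Since $z^{l+1}-z^l=M(y^l-z^l)$, the Cauchy–Schwarz inequality also gives

$$\sum_{l<n}\|y^l-z^0\|^2\le n^2\sum_{l<n}\|y^l-z^l\|^2.\tag{6}$$

We use two standard facts about perturbed QPs.

- **(P1)** A KKT point satisfying LICQ and SSOSC persists and varies continuously under small changes of the data [15].
- **(P2)** Suppose the objective is strongly convex and MFCQ holds at the minimizer. Then nearby QPs are feasible and have the same two properties. The minimizer is continuous in the data, and the multiplier set is upper semicontinuous [16].

**Assumption 2 (Regularity).** There is a continuous branch $\bar p=(\bar z,\bar\nu,\bar\mu,\bar\gamma)$ of KKT points on $\mathcal X$ with $\bar p(0)=0$. There are $\sigma>0$ and $\rho_0\ge0$ such that the following holds for each $x\in\mathcal X$, with

$$H=H(\bar p),\quad G=g'(\bar z),\quad J=c'(\bar z),\quad\mathcal A=\{j:c_j(\bar z)\ge-\sigma\},\quad\mathcal A_+=\{j:\bar\mu_j\ge\sigma\}.$$

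(i) We have $|\bar p|_q\le L$. The derivatives of orders one to three of $\ell_{i\tau},\varphi_i,c_{i\tau}$ are bounded by $L$ within distance $1/L$ of $\bar z_i(\tau)$.

(ii) For all $\nu$, all $\mu$ supported in $\mathcal A$, and all $\gamma\in\mathbb E^\perp$,

$$\|G^*\nu+J^*\mu+\gamma\|\ge\sigma\|(\nu,\mu,\gamma)\|.\tag{7}$$

(iii) Every $d\in\ker G$ satisfies $\langle d,Hd\rangle\ge(\sigma-\rho_0)\|d\|^2$. If also $J_{\mathcal A_+}d=0$, then

$$\langle d,Hd\rangle+\rho_0\|(I-M)d\|^2\ge\sigma\|d\|^2.\tag{8}$$

For a single OCP, these conditions only assign constants to LICQ and SSOSC (Lemma 8). The stronger second-order condition of [1] gives $\rho_0=0$.

We allow two choices of Hessian.

- **(E)** The exact Hessian $B=H(\hat p)$. In this case we set $b=0$.
- **(G)** Any approximation with $\|B-H(\bar p(x))\|\le b$, for example the Gauss–Newton matrix. The bound $b$ need not be small.

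The penalty parameter must satisfy

$$\rho>2\rho_0+(b\,l_{\max})^2/\sigma.\tag{9}$$

In the setting of [1], this reads $\rho>0$.

A constant is *uniform* if it depends only on $L,\lambda,\sigma,\rho_0,\rho,b$ and, in case (G), on $l_{\max}$. It is thus independent of $S,N,h,\delta,k_{\max}$, and $x$. In Subsections A and B, Assumptions 1 and 2 and condition (9) hold, and $C$ denotes uniform constants.

### A. Inner Convergence

Fix $x\in\mathcal X$. Let $\Delta$ denote the deviation from $\bar p(x)$, with $\Delta y=y-\bar z$. Put $B_0=H$ in case (E) and $B_0=B$ in case (G). Assumption 2(iii) and (9) give

$$
\langle d,(B_0+\rho I)d\rangle\ge(\sigma-b+b^2/\sigma)\|d\|^2\ge\tfrac34\sigma\|d\|^2\quad\text{for }d\in\ker G.\tag{10}
$$

Call $\Theta=\operatorname{diag}(\theta_j)$ *admissible* if all $\theta_j\in[0,1]$, with $\theta_j=1$ on $\mathcal A_+$ and $\theta_j=0$ outside $\mathcal A$. Define

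$$
K_\Theta\doteq\begin{bmatrix}B_0+\rho I&G^*&J^*\\G&0&0\\\Theta J&0&\Theta-I\end{bmatrix}.
$$

Call a linear map $T$ *tame* if, for all $v,i,\tau$,

$$|(Tv)_i(\tau)|\le C\sum_{k:\,\operatorname{dist}(i,k)\le C}\big(|v_k(\tau)|+\|v_k\|\big).$$

The maps $M$ and $B_0-H$ are tame. So are sums and products of a uniformly bounded number of tame maps. As the degrees are bounded, tame maps are uniformly bounded for both $|\cdot|_2$ and $|\cdot|_\infty$.

**Lemma 1 (Subsystem KKT operator).** For admissible $\Theta$, the matrix $K_\Theta$ is invertible and its inverse is tame.

*Proof.* Let $K_\Theta\pi=v$, with $\pi=(y,\nu,\mu)$ and $v=(v^1,v^2,v^3)$. We bound (a) the norm $\|\pi\|$, (b) the states and $\nu$ at each stage, and (c) the remaining variables at each stage.

(a) By (7), the map $(G,J_{\mathcal A})$ has a right inverse of norm at most $1/\sigma$. Use it to choose $y_0$ with $Gy_0=v^2$ and $J_{\mathcal A}y_0=v^3_{\mathcal A}$. Subtracting $(y_0,0,-v^3)$ from $\pi$ reduces the estimate $\|\pi\|\le C\|v\|$ to the case $v^2=v^3=0$. In that case

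$$Gy=0,\qquad J_{\mathcal A_+}y=0,\qquad\operatorname{supp}\mu\subseteq\mathcal A,\qquad\langle\mu,Jy\rangle\ge0.\tag{11}$$

Pairing the first row with $y$ and using (10) gives $\|y\|\le C\|v^1\|$. Then (7) bounds $(\nu,\mu)$. In particular, the square matrix $K_\Theta$ is invertible.

(b) The matrix $K_\Theta$ is block diagonal over the subsystems, so we fix $i$ and omit it. Let $\pi_d=(\xi,\nu)$, and let $\pi_a$ collect the inputs, the copies, and $\mu$. Splitting the rows in the same way gives

$$K_\Theta=\begin{bmatrix}D&0\\0&0\end{bmatrix}+\begin{bmatrix}Y_{dd}&Y_{da}\\Y_{ad}&Y_{aa}\end{bmatrix}.$$

The second matrix, $Y$, acts stage by stage with uniformly bounded blocks. The entries of $D(\xi,\nu)$ are $(\nu(\tau-1)-\nu(\tau))/m_\tau$, where $\nu(N)\doteq0$, together with $\xi(0)$ and $(\xi(\tau+1)-\xi(\tau))/h$. Hence $D$ is inverted by summation, and

$$\max_\tau|(D^{-1}w)(\tau)|\le C\sum_\tau m_\tau|w(\tau)|.$$

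From $D\pi_d=v_d-(Y\pi)_d$ and (a) we obtain $|\pi_d(\tau)|\le C\|v\|$ for all $\tau$.

(c) Fix $\tau$. Let $\pi_a'$ equal $\pi_a(\tau)$ at stage $\tau$ and vanish elsewhere, and put $\pi_d'=-D^{-1}Y_{da}\pi_a'$. Then $\|\pi_d'\|\le Cm_\tau|\pi_a(\tau)|$ and $K_\Theta\pi'=Y(\pi_d',0)+(0,Y_{aa}\pi_a')$. Apply (a) to $\pi'$ and divide by $\sqrt{m_\tau}$ to get

$$|\pi_a(\tau)|\le C\sqrt{m_\tau}\,|\pi_a(\tau)|+C|(Y_{aa}\pi_a)(\tau)|.$$

The first term is at most $C\|\pi\|\le C\|v\|$. Since $Y_{aa}\pi_a=v_a-Y_{ad}\pi_d$, the second is at most $C(|v(\tau)|+\|v\|)$ by (b). ∎

The next lemma absorbs all active-set changes into $\Theta$.

**Lemma 2 (One ADMM step).** There is a uniform $r_1>0$ with the following property. Let $|\Delta\hat p|_\infty$, $|\Delta s^l|_\infty$, and $|x'-x|_\infty$ be at most $r\le r_1$. Then QP (3) at the state $x'$ has exactly one KKT point $\pi=(y,\nu,\mu)$, and $y$ is its minimizer. For some admissible $\Theta$,

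$$K_\Theta\Delta\pi=\big(\rho\Delta z^l-\Delta\gamma^l+(B_0-H)\Delta\hat z,\ 0,\ 0\big)+v,\tag{12}$$

where

$$
\begin{aligned}
|\Delta\pi|_q&\le C\big(|\Delta\hat z|_q+|\Delta s^l|_q\big)+C|x'-x|_q,\\
|v|_q&\le Cr\big(|\Delta\hat z|_q+|\Delta s^l|_q\big)+C|x'-x|_q .
\end{aligned}\tag{13}
$$

*Proof.* (a) *Estimates.* Write $\Delta c=c(\hat z)+c'(\hat z)(y-\hat z)-c(\bar z)$. Choose a uniform $r_2<\sigma$ such that $|\Delta\pi|_\infty\le r_2$ and $r\le r_2$ imply $|\Delta c|_\infty<\sigma$.

Suppose that $\pi$ is a KKT point with $|\Delta\pi|_\infty\le r_2$. Then $\Delta\mu_j=0$ outside $\mathcal A$ and $\Delta c_j=0$ on $\mathcal A_+$. Complementarity at both points gives $\Delta\mu_j\Delta c_j\ge0$ for all $j$. Hence $\Theta\Delta c=(I-\Theta)\Delta\mu$ for some admissible $\Theta$.

Subtract the remaining KKT equations and expand at $\bar z$. This gives (12), where $v$ equals $x'-x$ at stage $-1$ and otherwise satisfies

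$$|v_i(\tau)|\le Cr\big(|\Delta\hat z_i(\tau)|+|\Delta\pi_i(\tau)|\big).$$

The difference quotients are linear and leave no remainder. In case (E) we also used that the blocks of $B-H$ are $O(r)$. Applying Lemma 1 and absorbing the term $Cr|\Delta\pi|_q$ proves (13) for both $|\cdot|_2$ and $|\cdot|_\infty$. In particular, $|\Delta\pi|_\infty\le Cr<r_2$ if $r_1$ is small.

(b) *Existence and uniqueness.* The operators $g'(\hat z),c'(\hat z),B$ differ from $G,J,B_0$ by $O(r)$. By (7) and (10), for small $r_1$ the map $(g'(\hat z),c'_{\mathcal A}(\hat z))$ is onto and $B+\rho I$ is positive definite on $\ker g'(\hat z)$. A KKT point as in (a) thus satisfies LICQ and SSOSC. By strict convexity on the feasible set, it gives the minimizer and is the only KKT point.

Now move $(\hat p,s^l,x')$ along a segment from their reference values to the given ones. Consider the set of points on this segment at which a KKT point with $|\Delta\pi|_\infty\le r_2$ exists. This set contains the starting point and is closed. It is open by (P1) and the strict bound in (a). It is therefore the whole segment. ∎

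Let $n=1$ in case (E) and $n=l_{\max}$ in case (G). Given admissible $\Theta_0,\dots,\Theta_{n-1}$, define a linear map $A:s^0\mapsto s^n$ by

$$
K_{\Theta_l}(y^l,\nu^l,\mu^l)=\big(\rho z^l-\gamma^l+(B_0-H)z^0,\,0,\,0\big),\qquad s^{l+1}=y^l+\gamma^l/\rho,\tag{14}
$$

where $z^l=Ms^l$ and $\gamma^l=\rho(I-M)s^l$. By Lemma 1, $A$ is tame.

**Lemma 3 (Mean-square contraction).** There is a uniform $a_0<1$ such that $\|A\|\le a_0$.

*Proof.* Put $\eta^l=y^l-z^l$. The first row of (14) reads

$$\gamma^l+\rho\eta^l=-Hy^l-(B_0-H)(y^l-z^0)-G^*\nu^l-J^*\mu^l.\tag{15}$$

Use (11), (8), the identity $(I-M)y^l=(I-M)\eta^l$, and Young's inequality. They give

$$\langle\gamma^l+\rho\eta^l,y^l\rangle\le-\tfrac\sigma2\|y^l\|^2+\rho_0\|\eta^l\|^2+\tfrac{b^2}{2\sigma}\|y^l-z^0\|^2 .$$

Inserting this into (5), summing over $l$, and applying (6) yields

$$\|s^n\|^2\le\|s^0\|^2-\frac\sigma\rho\sum_{l<n}\|y^l\|^2-\Big(1-\frac{2\rho_0+b^2n^2/\sigma}\rho\Big)\sum_{l<n}\|\eta^l\|^2 .$$

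The last bracket is positive by (9). Equation (15) for $l=0$ and (7) give $\|\gamma^0\|\le C(\|y^0\|+\|\eta^0\|)$. Since $z^0=y^0-\eta^0$, the same bound holds for $\|s^0\|$. The decrease is thus a uniform fraction of $\|s^0\|^2$. ∎

The norm $\|\cdot\|$ controls neither the linearization error nor the applied input uniformly in $h$. We therefore change the norm.

**Lemma 4 (Maximum-norm contraction).** There are a uniform $a_1<1$ and a norm $\|\cdot\|_*$, uniformly equivalent to $|\cdot|_q$, such that $\|As\|_*\le a_1\|s\|_*$. The norm does not depend on $x$, $B$, or the $\Theta_l$.

*Proof.* Fix $\tau$ and write $s=s'+s''$, where $s'$ is the part of $s$ at stage $\tau$. Lemma 3 gives

$$\sqrt{m_\tau}\,|(As')(\tau)|\le\|As'\|\le a_0\sqrt{m_\tau}\,|s(\tau)|.$$

Since $s''(\tau)=0$, tameness gives $|(As'')(\tau)|\le C_1\|s\|$. Hence $|As|_2\le a_0|s|_2+C_1\|s\|$. It follows that $A$ contracts the norm

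$$\mathcal N(s)\doteq\|s\|+\frac{1-a_0}{2C_1}|s|_2$$

by the factor $(1+a_0)/2$. This settles the case $q=2$.

For $q=\infty$, let $P_k$ multiply the block of subsystem $i$ by $e^{-\alpha\operatorname{dist}(i,k)}$, where $0<\alpha\le1$. The blocks $A_{ij}$ vanish for $\operatorname{dist}(i,j)>C$. Conjugation by $P_k$ multiplies each remaining block by a factor $1+O(\alpha)$. So $P_kAP_k^{-1}-A$ is $\alpha$ times a tame map, and

$$\mathcal N(P_kAs)\le\big(\tfrac{1+a_0}2+C\alpha\big)\mathcal N(P_ks).$$

Fix a uniform $\alpha$ for which this factor is below one, and set $\|s\|_*=\max_k\mathcal N(P_ks)$. This norm is uniformly equivalent to $|\cdot|_\infty$, because $\sum_ie^{-2\alpha\operatorname{dist}(i,k)}\le\sum_{j\ge0}(j+1)^Le^{-2\alpha j}$. ∎

### B. Outer Convergence

**Theorem 1 (Uniform dSQP convergence).** There are uniform constants $\hat r>0$ and $a_p<1$, and a norm $\|\cdot\|_\diamond$ on $\mathcal P$ uniformly equivalent to $|\cdot|_q$, such that the following holds. If $x\in\mathcal X$ and $\|\hat p-\bar p(x)\|_\diamond\le\hat r$, then the outer iteration is well defined and

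$$\|p^+-\bar p(x)\|_\diamond\le a_p\|\hat p-\bar p(x)\|_\diamond .$$

*Proof.* Let $|\Delta\hat p|_q\le r$ with $r$ small. Divide the inner iterations into groups of $n$. Consider a group that starts at an index $l$ with $\|\Delta s^l\|_*\le\|\Delta s^0\|_*$.

Applying Lemma 2 $n$ times shows that its iterates exist and stay within $Cr$ of the reference values. Their deviations follow (14) up to errors of size $Cr\|\Delta s^0\|_*$. Indeed, $B_0-H=0$ in case (E), while in case (G) there is only one group and $\Delta\hat z=M\Delta s^0$. Lemma 4 and (13) give

$$\|\Delta s^{l+n}\|_*\le(a_1+Cr)\|\Delta s^0\|_*,\qquad|(\Delta\nu,\Delta\mu)|_q\le C_2\|\Delta s^0\|_*,$$

where the second bound holds for all multipliers of the group.

Fix $r$ such that $a_2\doteq a_1+Cr<1$. By induction, these bounds hold for every group. The claim follows with

$$\|p\|_\diamond\doteq\|z+\gamma/\rho\|_*+\frac{1-a_2}{2C_2}|(\nu,\mu)|_q,\qquad a_p\doteq\frac{1+a_2}2 .\qquad∎$$

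**Lemma 5 (Lipschitz solution).** If the segment from $x$ to $x'$ lies in $\mathcal X$, then $|\bar p(x')-\bar p(x)|_q\le C|x'-x|_q$. Moreover, $|\bar p(x)|_q\le C|x|_q$ on $\mathcal X$.

*Proof.* Since $\rho>2\rho_0$, we may use case (E). By continuity, $|\bar p(x')-\bar p(x)|_\infty$ is as small as we wish for $x'$ near $x$. The ADMM step at the state $x'$, started from $\bar p(x')$, returns $\bar p(x')$. Lemmas 2 and 4 therefore give

$$\|\Delta s\|_*\le(a_1+Cr)\|\Delta s\|_*+C|x'-x|_q .$$

Together with (13), this proves the first bound for all $x'$ in some neighborhood of $x$. Its constant is uniform, so the bound extends along segments. The second bound follows from the first if $|x|_q\le1/L$, and from $|\bar p|_q\le L$ otherwise. ∎

### C. Tracking without Linear Independence

LICQ can fail in a way that small perturbations of the problem do not remove. For example, minimize $(u+x)^2/2$ subject to $u\ge-1$ and $u\ge x-3$. At $x=2$ the multiplier jumps from $(1,0)$ to $(0,1)$. There is then no continuous branch of KKT points to track, so we track the set of KKT points instead.

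In this subsection the OCP is fixed, Assumption 1 holds with $q=2$, and constants need not be uniform.

**Assumption 3 (Strong stability).** For every $x\in\Omega$, MFCQ holds at $\bar z(x)$, and SSOSC holds for every $(\nu,\mu,\gamma)$ in the multiplier set $\Lambda(x)$. At $x=0$, LICQ holds, $\bar z(0)=0$, and $\Lambda(0)=\{0\}$.

The first sentence states Kojima's conditions for a strongly stable minimizer [17]. LICQ at $x=0$ is automatic if no inequality is active there (Lemma 9). By MFCQ, the graph

$$\mathcal K\doteq\{(x,\bar z(x),\nu,\mu,\gamma):x\in\Omega,\ (\nu,\mu,\gamma)\in\Lambda(x)\}$$

is compact. Its fibers are convex.

We allow any choice of Hessians with $\|B\|\le\bar b$. For suitable $\bar b$ this includes exact Hessians, because the iterates will stay within distance one of $\mathcal K$.

**Lemma 6 (Monotonicity).** There are $\sigma_1,\Gamma_1,\varepsilon_1>0$, independent of $\rho$, with the following property. Let $(x,\bar z,\bar\nu,\bar\mu,\bar\gamma)\in\mathcal K$ and $\hat z\in\mathbb E$. Let $y$ be feasible for (3), and let $\mu\ge0$ be complementary to its inequalities. Suppose that, for some $x_0\in\Omega$ and $(\nu_0,\mu_0,\gamma_0)\in\Lambda(x_0)$, the point $(x,\hat z,y,\nu,\mu)$ is within $\varepsilon_1$ of $(x_0,\bar z(x_0),\bar z(x_0),\nu_0,\mu_0)$. Then $\zeta\doteq\nabla F(\hat z)+g'(\hat z)^*\nu+c'(\hat z)^*\mu$ satisfies

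$$\langle\zeta+\bar\gamma,y-\bar z\rangle\ge\sigma_1\|y-\bar z\|^2-\Gamma_1\|y-\hat z\|^2.\tag{16}$$

Note that $(\nu,\mu)$ need not be close to $(\bar\nu,\bar\mu)$.

*Proof.* Suppose that (16) fails along a sequence with $\sigma_1=\varepsilon_1=1/k$ and $\Gamma_1=k$. Pass to a subsequence on which $x\to x_*$, the points $\bar z,\hat z,y$ tend to $z_*=\bar z(x_*)$, and both $(\nu,\mu)$ and $(\bar\nu,\bar\mu)$ converge. Both limits are parts of elements of $\Lambda(x_*)$. By convexity, so is their mean $(\nu_*,\mu_*)$. Let $H_*$ be the Hessian at $z_*$ for this mean.

Put $d=y-\bar z$, $\eta=y-\hat z$, $\Psi=(g(\cdot,x),c)$, and $Q=\frac12\Psi''(z_*)[d,d]$. With $\Delta c$ as in the proof of Lemma 2, we have $\Psi(\hat z)+\Psi'(\hat z)\eta-\Psi(\bar z)=(0,\Delta c)$. Let $R$ stand for terms of size $o(\|d\|^2)+O(\|\eta\|\|d\|+\|\eta\|^2)$. Taylor's formula gives

$$\Psi'(\hat z)d=(0,\Delta c)+Q+R,\qquad\Psi'(\bar z)d=(0,\Delta c)-Q+R.$$

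Complementarity gives $(\mu_j-\bar\mu_j)\Delta c_j=(\mu_j+\bar\mu_j)|\Delta c_j|$. Eliminating $\bar\gamma$ by stationarity, we obtain

$$\langle\zeta+\bar\gamma,d\rangle=\langle d,H_*d\rangle+\langle\mu+\bar\mu,|\Delta c|\rangle+R<\tfrac1k\|d\|^2-k\|\eta\|^2,$$

where the absolute value is taken componentwise.

This forces $d\ne0$ and $\|\eta\|=o(\|d\|)$, so $R=o(\|d\|^2)$. It also forces $\Delta c_j=O(\|d\|^2)$ whenever $\mu_{*j}>0$. Let $d_*$ be a limit point of $d/\|d\|$. Then $g'(z_*)d_*=0$, and $c_j'(z_*)d_*=0$ whenever $\mu_{*j}>0$. Moreover, $d_*\in\mathbb E$ because $(I-M)d=(I-M)\eta$. Finally, $\langle d_*,H_*d_*\rangle\le0$, which contradicts SSOSC. ∎

Set $\Gamma_2\doteq\Gamma_1+\bar b^2/(2\sigma_1)$.

**Lemma 7 (Tracking the KKT set).** Let $\rho>\max\{\bar b,4\Gamma_2l_{\max}^2\}$. For each $\varepsilon\in(0,1]$ there are $\omega,r>0$ with the following property. Let $x^0,x^1,\dots\in\Omega$ have increments of norm at most $\omega$, and let $(x^0,p^0)$ be within $r$ of $\mathcal K$. Obtain $p^{k+1}$ from $p^k$ by an outer iteration at $x^{k+1}$, with any choice of QP multipliers. Then all iterates exist, and $(x^k,p^k)$ stays within $\varepsilon$ of $\mathcal K$.

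*Proof.* We (a) prove a descent inequality, (b) construct invariant sets near each fiber, and (c) pass from one such set to the next. Define

$$\mathcal F(x)\doteq\{\bar z(x)+\gamma/\rho:(\nu,\mu,\gamma)\in\Lambda(x)\}.$$

These sets are compact and upper semicontinuous in $x$.

(a) Fix $x_0\in\Omega$. If $x=x_0$ and $s\in\mathcal F(x_0)$, each QP (3) is strongly convex, has the solution $\bar z(x_0)$, and satisfies MFCQ there. Each of its multipliers completes $\gamma$ to an element of $\Lambda(x_0)$.

By (P2) and compactness there is an $\varepsilon_0>0$ such that the following holds for $x\in\Omega$ with $|x-x_0|\le\varepsilon_0$ and for $s$ in the closed $\varepsilon_0$-neighborhood $\mathcal U$ of $\mathcal F(x_0)$ in the norm $\|\cdot\|$:

- the outer iteration is defined, and all $y^l$ and $s^+$ are continuous in $(x,s,B)$;
- Lemma 6 applies to every inner iterate;
- $(x,p^+)$ is within $\varepsilon$ of $\mathcal K$.

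Let $\bar s=\bar z+\bar\gamma/\rho\in\mathcal F(x)$. Stationarity in (3) reads $\gamma^l+\rho(y^l-z^l)=-\zeta-B(y^l-z^0)$. Hence (16) gives

$$\langle\gamma^l-\bar\gamma+\rho(y^l-z^l),y^l-\bar z\rangle\le-\tfrac{\sigma_1}2\|y^l-\bar z\|^2+\Gamma_2\|y^l-z^0\|^2 .$$

Applying (5) to the deviations, summing, and using (6) yields

$$\|s^+-\bar s\|^2\le\|s-\bar s\|^2-\tfrac12\|y^0-z^0\|^2-\tfrac{\sigma_1}\rho\|y^0-\bar z(x)\|^2.\tag{17}$$

The subtracted terms are continuous in $(x,s,B)$. If they vanish, the KKT conditions of (3) become those of (1) at $\bar z(x)$, so $s\in\mathcal F(x)$.

(b) For $x=x_0$, choose $\bar s$ in (17) nearest to $s$. This shows that the compact set $\mathcal U$ is mapped into its interior. Hence there is an $r_0\in(0,\varepsilon_0/3]$ such that, for all $x\in\Omega$ with $|x-x_0|\le3r_0$ and all $B$, the set $\mathcal U$ is mapped into itself and $\mathcal F(x)$ lies within $\varepsilon_0/2$ of $\mathcal F(x_0)$.

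If such an $x$ is held fixed, the subtracted terms in (17) are summable along every trajectory in $\mathcal U$. All limit points of the trajectory then lie in $\mathcal F(x)$. We call $(x_0,r_0,\mathcal U)$ a *cell*.

(c) Choose finitely many cells whose balls $|x-x_0|\le r_0$ cover $\Omega$. Let $r_*$ be their smallest radius. We claim that there is an $n_*$ such that, for $\omega=r_*/n_*^2$ and any two of these cells $(x_0,r_0,\mathcal U)$ and $(x_0',r_0',\mathcal U')$,

$$|x^0-x_0|\le2r_0,\quad|x^0-x_0'|\le r_0',\quad s^0\in\mathcal U\quad\Longrightarrow\quad s^{n_*}\in\mathcal U'.$$

Here superscripts count outer iterations. During these $n_*$ steps, $x$ moves by at most $r_*/n_*$. By (b), $s$ stays in $\mathcal U$, and it stays in $\mathcal U'$ once it has entered that set.

Suppose the claim fails for every $n_*$. Then it fails infinitely often for one pair of cells. A diagonal subsequence of the states, iterates, and Hessians converges to an infinite trajectory with constant $x$. This trajectory lies in $\mathcal U$ and avoids the interior of $\mathcal U'$. By (b), however, its limit points lie in $\mathcal F(x)$, which is contained in that interior. This proves the claim.

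For small $r$, some cell satisfies $|x^0-x_0|\le2r_0$ and $s^0\in\mathcal U$. By the claim, the same holds for some cell after every $n_*$ steps. Step (a) therefore applies at all times. ∎

## V. Decentralized Real-Time Iterations

The closed loop is that of [1]. The input $u(t)$ is the stage-$0$ input of $p(t)\in\mathcal P$. The next iterate $p(t+1)$ results from $k_{\max}$ outer iterations at $x(t+1)$, started from $p(t)$. Our goal is the estimate

$$|x(t)|_q+|p(t)|_q\le Ce^{-\lambda\delta t/2}\big(|x(0)|_q+|p(0)|_q\big).\tag{18}$$

**Theorem 2 (Uniform decentralized RTI stability).** Let Assumptions 1 and 2 hold. Let $k_{\max},l_{\max}\ge1$, use Hessians of type (E) or (G), and let $\rho$ satisfy (9). Write $E(t)\doteq|p(t)-\bar p(x(t))|_q$. There are uniform constants $\bar\delta,r,C>0$ and $a<1$ such that the following holds.

If $\delta\le\bar\delta$, $x(0)\in\Omega$, and $E(0)\le r$, then the closed loop is well defined and $x(t)\in\Omega$ for all $t$. With $\beta\doteq1-\lambda\delta+C\delta^2$,

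$$
\begin{aligned}
W(x(t))&\le\beta^t\big(W(x(0))+C\delta E(0)\big),\\
E(t)&\le Ca^tE(0)+C\delta\beta^t\big(W(x(0))+\delta E(0)\big).
\end{aligned}
$$

In particular, (18) holds with a uniform constant.

*Proof.* Write $w=W(x)$ and $\epsilon=\|p-\bar p(x)\|_\diamond$. Suppose that $w\le1$ and $\epsilon\le r'$, where $r'\le\hat r/2$ is small and uniform. Then $|u-\kappa(x)|_q\le C\epsilon\le1/L$.

By (2) and Lemma 5, $|x^+-x|_q\le C\delta(w+\epsilon)$. For small $\delta$, the segment from $x$ to $x^+$ therefore lies in $\mathcal X$, and

$$\|p-\bar p(x^+)\|_\diamond\le\epsilon+C\delta(w+\epsilon)\le\hat r.$$

Now (2) and Theorem 1 give, for a uniform $C_3$,

$$w^+\le(1-\lambda\delta)w+C_3\delta\epsilon,\qquad\epsilon^+\le a_p\epsilon+C_3\delta(w+\epsilon).\tag{19}$$

Take $r'\le\lambda/C_3$. Then take $\bar\delta\le1/\lambda$ with $C_3\bar\delta(1+r')\le(1-a_p)r'$. With these choices the conditions $w\le1$ and $\epsilon\le r'$ are invariant.

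Put $C_4=2C_3/(1-a_p)$, $a=(1+a_p)/2$, and $U=w+C_4\delta\epsilon$. For small uniform $\bar\delta$, (19) yields

$$U^+\le(1-\lambda\delta+C_3C_4\delta^2)w+(a+C_3\delta)C_4\delta\epsilon\le\beta U.$$

This proves the first estimate. After shrinking $\bar\delta$, we also have $\epsilon^+\le a\epsilon+C_3\delta U$ and $(1+a)/2\le\beta\le e^{-\lambda\delta/2}$. Summing the geometric series proves the second estimate. Finally, (18) follows from $|x|_q/L\le W(x)\le L|x|_q$ and Lemma 5. ∎

The scheme thus recovers the decay rate $\lambda$ of the ideal controller up to $O(\delta)$. The next statement has hypotheses on the problem data only. It is proved in the Appendix.

**Corollary 1 (Standard design with $h=\delta$).** Let $h=\delta$, and let the plant equal the prediction model. Let $L_0\ge1$ bound $N\delta$ and the vertex degrees, and assume the following.

(i) We have $\varphi_i(0)=0$, and the derivatives of $\varphi_i$ of orders one to three are bounded by $L_0$ on the unit ball.

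(ii) Each $\ell_{i\tau}$ is a quadratic form with Hessian between $I/L_0$ and $L_0I$. The forms do not depend on $\tau$ for $\tau<N$.

(iii) The only inequalities confine the input components to fixed intervals that contain $0$ and have length at least $1/L_0$.

(iv) Let $\ell$ and $V_{\rm f}$ be the total stage and terminal costs. For every $|x|\le1/L_0$ there is an admissible $u$ with $|u|\le L_0|x|$ and $V_{\rm f}(f^\delta(x,u))\le V_{\rm f}(x)-\delta\ell(x,u)$.

Then for every $\rho>0$ there are $\bar\delta,r,\lambda,C>0$, depending only on $L_0$ and $\rho$, such that the exact-Hessian scheme satisfies (18) with $q=2$ whenever $\delta\le\bar\delta$ and $|x(0)|_2+|p(0)|_2\le r$. This holds for all $S$ and all $k_{\max},l_{\max}\ge1$. It also holds for the Gauss–Newton Hessian $B=\nabla^2F$, with constants that may in addition depend on $l_{\max}$.

We finally remove LICQ away from the setpoint.

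**Theorem 3 (Decentralized RTI stability under MFCQ).** Fix the OCP. Let Assumption 1 hold with $q=2$, and let Assumption 3 hold. Use exact Hessians or any Hessians with $\|B\|\le\bar b$. There is a $\bar\rho$ such that, for every $l_{\max}\ge1$ and $\rho\ge\bar\rho\,l_{\max}^2$, there are $\bar\delta,r,C>0$ with the following property.

If $\delta\le\bar\delta$, $k_{\max}\ge1$, $x(0)\in\Omega$, and $(x(0),p(0))$ is within $r$ of $\mathcal K$, then the closed loop is well defined, $x(t)\in\Omega$ for all $t$, and (18) holds. The constants depend on the plant only through $W,L,\lambda$, and they do not depend on $\delta$.

*Proof.* LICQ persists near $x=0$, so the multiplier is unique and continuous there. By Lemma 8, Assumptions 1 and 2 hold near a small level set $\{W\le w_0\}$, with $W/w_0$ in place of $W$. Choose $\bar\rho$ so that $\rho\ge\bar\rho\,l_{\max}^2$ implies both (9) for this level set and the condition of Lemma 7. Theorem 2 then provides an $r'>0$ such that (18) holds for small $\delta$ whenever $|x(0)|_2+|p(0)|_2\le r'$.

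The set $\mathcal K$ is compact, its fiber over $0$ is $\{0\}$, and $\bar z$ is uniformly continuous on $\Omega$. We can therefore choose $w_1\in(0,1)$, and then $\varepsilon\in(0,1]$, such that every $(x,p)$ within $\varepsilon$ of $\mathcal K$ with $x\in\Omega$ satisfies

$$|u-\kappa(x)|\le\min\{1/L,\lambda w_1/L^2\},\qquad W(x)\le2w_1\ \Longrightarrow\ |x|_2+|p|_2\le r'.$$

Take $\omega$ and $r$ from Lemma 7. For such $(x,p)$ and small $\delta$, (2) gives

$$|x^+-x|\le C\delta\le\min\{\omega,1/L\},\qquad W(x^+)\le(1-\lambda\delta)W(x)+\lambda\delta w_1\le1 .$$

By induction, Lemma 7 applies along the whole closed loop, with each state repeated $k_{\max}$ times. Hence the trajectory is bounded and $W(x(t))\le e^{-\lambda\delta t}+w_1$.

It follows that $|x(t)|_2+|p(t)|_2\le r'$ once $\delta t\ge\lambda^{-1}\log(1/w_1)$, and the local estimate applies from then on. An initial point either satisfies this bound already or has size greater than $r'$. In both cases (18) follows after enlarging $C$. ∎

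**Remark 1 (Relation to [1]).** The hypotheses of [1, Thm. 2], together with the continuity of $\bar p$ used in its proof, imply Assumptions 1 and 2 with $\rho_0=0$. Theorem 2 then applies for every $\rho>0$ and every $l_{\max}\ge1$. Our values of $\bar\delta$ and $r$ differ from those in [1]. We do not claim that they are sharp, or that they certify the sampling interval of the simulations there.

Removing strict complementarity enlarges the scope considerably. Along a continuous, strictly complementary branch the active set is locally constant, and $\bar p(0)=0$ makes it empty at the origin. Under the hypotheses of [1], no inequality is therefore active at the OCP solution anywhere on the component of the level set that contains the origin.

**Remark 2 (Region of attraction).** Theorems 2 and 3 retain the whole level set $\Omega$ of the ideal controller. If Assumptions 1 and 2 hold with $q=\infty$, this set contains $\{\max_i|x_i|\le1/L\}$. All subsystems may then start simultaneously at a distance from the setpoint that does not shrink with $S$.

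## VI. Conclusion

Under fast sampling, one linearization, one local QP, and one averaging step per sample suffice for exponential stability of decentralized RTI. Under quantitative LICQ and SSOSC, the required sampling rate is independent of the network size and the mesh. For a fixed OCP, MFCQ can replace LICQ away from the setpoint.

The two results have not been merged. Pure state constraints are covered for every fixed mesh, but the constant in (7) may degenerate for them as $h\to0$. A mesh-uniform theorem for that case remains open.

## Appendix: Validity of the Assumptions

**Lemma 8 (A single OCP).** Let $\bar p$ be a continuous branch of KKT points near a compact set $\Omega\ni0$, with $\bar p(0)=0$. If LICQ and SSOSC hold on $\Omega$, then Assumption 2 holds with $q=2$ on a neighborhood of $\Omega$. If $H$ is positive definite on $\ker G$, as in [1, Ass. 6], one can take $\rho_0=0$.

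*Proof.* Fix $x_0\in\Omega$. Let $\mathcal I$ be its active set and $\mathcal I_+$ the set of indices with positive multipliers. By SSOSC and Finsler's lemma, $H+\rho_0(I-M)$ is positive definite on $\ker G\cap\ker J_{\mathcal I_+}$ for large $\rho_0$. The same is true of $H+\rho_0I$ on $\ker G$. Under the stronger hypothesis, both statements hold with $\rho_0=0$.

By LICQ, these kernels vary continuously with $x$. Both statements, and linear independence for $\mathcal I$, thus persist near $x_0$. For $x$ near $x_0$ and small $\sigma$, we have $\mathcal A\subseteq\mathcal I$ and $\mathcal A_+\supseteq\mathcal I_+$. This gives (ii) and (iii) locally. They remain true when $\sigma$ decreases or $\rho_0$ increases, so a finite cover of $\Omega$ yields common constants. Condition (i) follows by compactness. ∎

**Lemma 9 (Input bounds).** Suppose that $|\varphi_i'|\le L$, and that $\mathcal A$ contains only bounds on input components, at most one per component and stage. Let $v=G^*\nu+J^*\mu+\gamma$ with $\operatorname{supp}\mu\subseteq\mathcal A$ and $\gamma\in\mathbb E^\perp$. Then, with $C$ depending only on $L$,

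$$|\nu|_2\le C\|v\|,\qquad|\mu(\tau)|+|\gamma(\tau)|\le C(|v(\tau)|+|\nu(\tau)|).$$

In particular, $\|(\nu,\mu,\gamma)\|\le C\|v\|$.

*Proof.* The rows belonging to copies bound the copy entries of $\gamma(\tau)$ by $|v(\tau)|+L|\nu(\tau)|$. A vector in $\mathbb E^\perp$ vanishes on the inputs, and its entry on a state is minus the sum of its entries on the copies of that state. This bounds $\gamma(\tau)$, and the input rows then bound $\mu(\tau)$. The state rows give

$$|\nu(\tau-1)|\le(1+Cm_\tau)|\nu(\tau)|+Cm_\tau|v(\tau)|,\qquad\nu(N)=0 .$$

The discrete Gronwall inequality finishes the proof. ∎

*Proof of Corollary 1.* Constants depend only on $L_0$ until the last paragraph. Multiply $\varphi_i$ by a smooth radial cutoff that equals one on the ball of radius $1/2$ and vanishes outside the unit ball. Its derivatives are then globally bounded. Let $\mathcal X$ be a small ball around $0$, and let $V$ be the value function of the modified OCP.

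Iterating (iv) gives $V(x)\le V_{\rm f}(x)\le C|x|^2$. A minimizer $\bar z$ exists by (ii), and $\|\bar z\|\le C|x|$. Summing the dynamics forward gives $|\bar\xi|_2\le C|x|$. Summing them backward gives $|x|\le C\|\bar z\|$, and hence $V(x)\ge|x|^2/C$.

For $\sigma<1/(2L_0)$, Lemma 9 applies. It gives LICQ, condition (7) for small $\sigma$, and $|\bar\nu|_2\le C|x|$. Pair the input rows of the stationarity condition at stage $\tau$ with the optimal input at that stage. The term containing $\bar\mu$ is nonnegative, because the intervals contain $0$. So this input has norm at most $C|x|$, and Lemma 9 gives $|\bar p|_2\le C|x|$.

For small $\mathcal X$, the Lagrangian with these multipliers has Hessian at least $I/(2L_0)$ at every $z$. This gives Assumption 2(iii) with $\rho_0=0$. Evaluating this Lagrangian at a minimizer $\bar z'$ for $x'\in\mathcal X$ yields

$$V(x')\ge V(x)-C|x|\,|x'-x|+\|\bar z'-\bar z\|^2/C .$$

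Together with the same inequality with $x$ and $x'$ exchanged, this shows that $\bar z$ is unique and continuous. By LICQ, so is $\bar p$. It also shows that $|V(x')-V(x)|\le C(|x|+|x'|)|x'-x|$, so $\sqrt V$ is Lipschitz.

Since $\bar\xi(N)$ is small, we may shift the optimal inputs and append the input from (iv). This gives $V(f^\delta(x,\kappa(x)))\le V(x)-\delta|x|^2/C$. The plant bounds in (2) follow from (i). Thus Assumptions 1 and 2 hold with $W=\sqrt{V/\bar V}$ for a small $\bar V$, and Theorem 2 applies.

For $B=\nabla^2F$ we have $\|B-H\|\le C|x|$, so (9) holds after shrinking $\mathcal X$ in dependence on $\rho$ and $l_{\max}$. Finally, for small $r$, Theorems 1 and 2 keep the plant variables and all linearization points inside the region where the cutoff equals one. The modified and the original closed loops therefore coincide. ∎
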